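\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{center}
{\Large\bf JET COMPONENTS GRAPHS OF SINGULAR VARIETIES\\[2mm]
NEED NOT BE PERIODIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The irreducible components of the jet schemes of a variety, joined according
to the truncation maps, form its jet components graph. We show that this graph
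need not be periodic. For the quartic $wxyz=w^2(y^2+z^2)$ in $\C^4$, the number
of edges between the levels $m$ and $m+1$ has order of growth $m^{7/2}$. We also
determine the adjacencies in a family of maximal divisorial sets of arcs on
$\C^4$. They are governed by a quadratic inequality, so the generalized Nash
problem has no piecewise linear solution, even for monomial valuations at one
point of a log resolution. The Appendix constructs the required edges by letting
two contact points of an arc collide.
\end{abstract}

\section{Introduction}

Let $V$ be a complex algebraic variety, possibly reducible, and let $J_m(V)$ be
its $m$-th jet scheme. The {\em jet components graph} $\Gamma(V)$ has a vertex of
level $m\geq1$ for each irreducible component of $J_{m-1}(V)$. A component of
$J_m(V)$ is joined to a component of $J_{m-1}(V)$ if truncation maps the former
into the latter. We write $e(m)$ for the number of edges between the levels $m$
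and $m+1$. Graphs of this kind were introduced by Mourtada, and the problem of
describing their structure is discussed in his survey \cite{M3}. The known
computations suggest the following principle:

\medskip
{\em The graph $\Gamma(V)$ is infinite but periodic: finitely many linear
inequalities and congruences describe all its vertices and edges. In particular,}
\begin{equation}\label{rat}
\sum_{m\geq1}e(m)T^m\quad\mbox{\em is a rational function.}
\end{equation}

Two quartics in $\C^4$ show what is at stake.

\begin{exam}
Let $V$ be given by $wxyz=0$. The vertices of level $m$ correspond to the
quadruples $(A,B,a,b)$ of nonnegative integers with sum $m$. Such a quadruple
bounds from below the orders of $w,x,y,z$ along a jet. An edge raises one entry
by $1$, so $e(m)=4\binom{m+3}{3}$.
\end{exam}

\begin{exam}\label{main-ex}
Let $V$ be given by
\begin{equation}\label{quartic}
f:=wxyz-w^2(y^2+z^2)=0 .
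\end{equation}
The vertices are again labelled by quadruples, now with $A\geq B$
(see \ref{vertices}), and their number is again of order $m^3$. But we shall see
that an edge can change the entries by arbitrarily large amounts.
\end{exam}

We give the word ``periodic'' a wide meaning, which does not prescribe the
labelling of the vertices.

\begin{dfn}
A subset of $\Z^d$ is {\bf semilinear} if it is a finite Boolean combination of
sets defined by linear inequalities and congruences with integer coefficients.
The graph $\Gamma(V)$ is {\bf periodic} if its vertices can be identified with a
semilinear set in such a way that the set of edges and the graph of the level
function are semilinear.
\end{dfn}

\begin{rem}\label{woods}
If $\Gamma(V)$ is periodic, then $e(m)$ counts the points in the finite fibres of
a semilinear family. It is therefore a quasi-polynomial for large $m$ \cite{Wo},
and (\ref{rat}) holds.
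\end{rem}

The graph has been computed for plane branches \cite{M1}, normal toric surfaces
\cite{M2} and quasi-ordinary surface singularities \cite{CM}. Components of jet
schemes are also known for monomial schemes \cite{GS} and determinantal
varieties \cite{Do}. In all these cases the answer is expressed by linear
conditions on orders of vanishing. For arbitrary $V$, Denef and Loeser proved that
the classes of the jet schemes in the localized Grothendieck ring have a rational
generating series \cite{DL}. For $V$ embedded in a smooth variety, Ein, Lazarsfeld
and Musta\c{t}\u{a} showed that all components come from monomial valuations on
one log resolution \cite{ELM}; for more on which valuations occur, see \cite{BB}.
These general results do not say which components are contained in which. Our
main result is that the principle stated above is false.

\begin{theo}\label{A}
For the quartic {\rm(\ref{quartic})} there are constants $c_1,c_2>0$ such that
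\[ c_1m^{7/2}\leq e(m)\leq c_2m^{7/2} \]
for all large $m$. Consequently $\Gamma(V)$ is not periodic, and the unit circle
is a natural boundary of $\sum e(m)T^m$.
\end{theo}

Finding the edges is an instance of the {\em generalized Nash problem}
\cite{I2}, which asks when the maximal divisorial set of arcs of one divisorial
valuation contains that of another. For toric valuations on an affine toric
variety the answer is a system of linear inequalities \cite{I1}. On a smooth
surface it depends only on the combinatorics of the two valuations \cite{FPP}.
One might hope for a piecewise linear answer for the monomial valuations on any
fixed log resolution. We do not solve the generalized Nash problem, but we show
that no answer of this form exists (see \ref{B} and \ref{nonlinear}).

Both results come from the birational transformation
\begin{equation}\label{twist}
(w,x,y,z)\longmapsto\Bigl(w,\;x,\;z,\;\frac{x}{w}\,z-y\Bigr).
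\end{equation}
It has infinite order and preserves both $f$ and the volume form
$dw\wedge dx\wedge dy\wedge dz$. A suitable power of it turns a given component
into a linear space of arcs, but the exponent needed is unbounded. Since
(\ref{twist}) has a pole along $w=0$, a large exponent forces the component to
break into many pieces when the order of $w$ goes up.

Section 2 fixes the notation, and Section 3 finds the vertices of $\Gamma(V)$.
In Section 4 we count the edges and prove Theorem \ref{A}. Section 5 treats the
generalized Nash problem, and Section 6 contains variants and questions. The
construction of edges, Theorem \ref{key}, is carried out in the Appendix. It uses
a product of cycles modelled on the fusion of Mirkovi\'c--Vilonen cycles
\cite{MV,AK}.

\section{Basic definitions and notations}

We put $\N=\{0,1,2,\dots\}$ and $\cO=\C[[t]]$. An arc on $\C^4$ is a point
$\gamma=(w,x,y,z)\in\cO^4$. A {\bf cylinder} is the preimage of a constructible
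subset of $(\cO/t^N)^4$ for some $N$ (see \cite[\S6]{Ba}, \cite{ELM}). Closure,
irreducibility and codimension of a cylinder can be computed for any large $N$.
We identify $\cO/t^N$ with the space of polynomials of degree $<N$.

From now on $V$ is the quartic (\ref{quartic}). We write
\[ f=wG,\qquad G=xyz-w(y^2+z^2),\qquad
\cK_m=\{\gamma\in\cO^4:\ \ord f(\gamma)\geq m\}. \]
The cylinder $\cK_m$ is the preimage of $J_{m-1}(V)$. Hence the vertices of level
$m$ are the irreducible components of $\cK_m$, and an edge is an inclusion of a
component of $\cK_{m+1}$ in a component of $\cK_m$.

For an arc with $w\neq0$ put $\tau=x/w$ and define $y_j\in\C((t))$ by
\[ y_0=y,\qquad y_1=z,\qquad y_{j+1}=\tau y_j-y_{j-1}. \]
The $j$-th power of (\ref{twist}) replaces $(y,z)$ by $(y_j,y_{j+1})$. This is a
linear substitution of determinant $1$ whose entries are polynomials in $\tau$ of
degree $\leq j$. For $j\geq1$ the expression $w^{j-1}y_j$ is a polynomial in
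$w,x,y,z$. By induction on $j$,
\begin{equation}\label{inv}
G=xy_jy_{j+1}-w(y_j^2+y_{j+1}^2).
\end{equation}

Suppose that $\theta=w/x$ has finite order $n\geq1$. The equation
$\mu=\theta(1+\mu^2)$ has a unique solution $\mu=\theta+\theta^3+2\theta^5+\cdots$
in $t\cO$. We have $\ord\mu=n$ and $\tau=\mu+\mu^{-1}$. The linear forms
\[ \eta=y-\mu z,\qquad \zeta=z-\mu y \]
are coordinates on the $\cO$-module $\cO^2$. Direct substitution gives
\begin{equation}\label{diag}
G=\frac{w}{\mu}\,\eta\zeta,\qquad
y_j=\frac{\mu^j\eta+\mu^{1-j}\zeta}{1-\mu^2},
\end{equation}
\begin{equation}\label{shift}
y_j-\mu y_{j+1}=\mu^j\eta,\qquad y_{j+1}-\mu y_j=\mu^{-j}\zeta .
\end{equation}
For $a,b\in\N$ we set
\[ \Lambda_{a,b}=\Lambda_{a,b}(w,x)=\{(y,z)\in\cO^2:\ \ord\eta\geq a,\
\ord\zeta\geq b\}. \]
This is a submodule of colength $a+b$ which depends only on $\theta$.

\section{Irreducible components of the jet schemes}

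\begin{dfn}
A {\bf type} is a quadruple $v=(A,B,a,b)\in\N^4$ with $A\geq B$, where
$(A,A,a,b)$ and $(A,A,b,a)$ are identified. We put
\[ |v|=A+B+a+b,\qquad n=A-B,\qquad \varphi_v(j)=\min\{a+jn,\ b+(1-j)n\}. \]
If $n\geq1$, let
\[ S_v=\{\ord w=A,\ \ord x=B,\ (y,z)\in\Lambda_{a,b}(w,x)\}. \]
If $n=0$ and $a\leq b$, let
\[ S_v=\{\ord w=A,\ \ord x\geq A,\ \min(\ord y,\ord z)=a,\ \ord G\geq A+a+b\}. \]
We denote by $C_v$ the closure of the cylinder $S_v$. The data of a second type
$v'$ are denoted by $A',B',a',b',n'$.
\end{dfn}

\begin{rem}\label{mono}
Call $\delta(v)=n-|a-b|$ the {\bf depth} of $v$, and call $v$ {\bf monomial} if
$\delta(v)\geq0$. For a monomial type,
\[ C_v=\{\ord w\geq A,\ \ord x\geq B,\ \ord y\geq a,\ \ord z\geq b\}. \]
This is clear for $n=0$. For $n\geq1$ the module $t^a\cO\oplus t^b\cO$ is
contained in $\Lambda_{a,b}$ and has the same colength.
\end{rem}

\begin{prop}\label{vertices}
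The irreducible components of $\cK_m$ are the cylinders $C_v$ with $|v|=m$. They
are distinct, and each has codimension $m$.
\end{prop}

\begin{proof}
If $n\geq1$, then $S_v$ is a subbundle of codimension $a+b$ over the irreducible
cylinder $\{\ord w=A,\ \ord x=B\}$. If $n=0$ and $a\leq b$, write $x=\tau w$ and
$(y,z)=t^a(\bar y,\bar z)$. The conditions defining $S_v$ then say that
$(\tau,\bar y,\bar z)$ is an arc on $\C\times(\C^2\setminus0)$ having contact of
order $\geq b-a$ with the surface
\[ g:=\tau\bar y\bar z-\bar y^2-\bar z^2=0, \]
which is smooth and irreducible there. In both cases $S_v$ is irreducible of
codimension $|v|$, and $\ord G\geq B+a+b$ on it. So $C_v\subset\cK_{|v|}$.
The type is recovered from a general arc of $S_v$: it is given by the orders of
$w,x,\eta,\zeta$ if $n\geq1$, and by $|v|$, $\ord w$ and $\min(\ord y,\ord z)$ if
$n=0$.

It remains to show that every $\gamma\in\cK_m$ lies in some $C_v$ with $|v|=m$.
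Put $A=\ord w$ and $B=\min(\ord w,\ord x)$. If $A+B\geq m$, then \ref{mono}
allows us to take $v=(A_0,m-A_0,0,0)$ with $A_0=\min(A,m)$. So let
$\ell=m-A-B>0$.

If $A>B$, then $\ord\eta+\ord\zeta\geq\ell$ by (\ref{diag}), and $\gamma$ lies in
some $S_{(A,B,a,b)}$ with $a+b=\ell$. Suppose that $A=B$, and put
$p=\min(\ord y,\ord z)$. If $2p\leq\ell$, then $\gamma\in S_{(A,A,p,\ell-p)}$. If
$2p>\ell$, put $c=\lfloor\ell/2\rfloor<p$ and choose
$(\bar y,\bar z)\in\C^2\setminus0$ with $g(\tau(0),\bar y,\bar z)=0$. Adding
$st^c(\bar y,\bar z)$ to $(y,z)$ gives an arc in $S_{(A,A,c,\ell-c)}$ for each
$s\neq0$. So $\gamma$ lies in the closure of this set.
\end{proof}

On $S_v$ we have $\ord y_j\geq\varphi_v(j)$ for all $j\geq0$. This follows from
(\ref{diag}) if $n\geq1$, and from $\tau\in\cO$ if $n=0$. Passing to the closure,
we obtain on all of $C_v$
\begin{equation}\label{closed}
\begin{gathered}
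\ord w\geq A,\qquad \ord x\geq B,\qquad \ord G\geq|v|-A,\\
\ord y\geq\varphi_v(0),\qquad
\ord(w^{j-1}y_j)\geq(j-1)A+\varphi_v(j)\quad(j\geq1).
\end{gathered}
\end{equation}

\begin{coro}\label{nec}
If $C_{v'}\subset C_v$, then $A'\geq A$, $B'\geq B$, $|v'|-A'\geq|v|-A$, and
\[ \varphi_{v'}(j)\geq\varphi_v(j)-\max(j-1,0)\,(A'-A)\qquad\mbox{for all }j\geq0. \]
\end{coro}

\begin{proof}
It suffices to check that each inequality in (\ref{closed}), written for $v'$, is
an equality on some arc of $S_{v'}$. For $w$ and $x$ this is clear. For $G$ it
holds because $\cK_{|v'|+1}$ has larger codimension than $S_{v'}$. For $y_j$ it
follows from (\ref{diag}) if $n'\geq1$. If $n'=0$, take $x=2w$ and
$y=z=t^{\min(a',b')}$; then $G=0$ and all the $y_j$ are equal.
\end{proof}

\section{The number of edges}

Let $e(v)$ be the number of types $v'$ with $|v'|=|v|+1$ and $C_{v'}\subset C_v$.
Then $e(m)=\sum_{|v|=m}e(v)$.

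\begin{prop}\label{upper}
Let $|v|=m$. If $n=0$, then $e(v)\leq4(m+2)$. If $n\geq1$, then
\[ e(v)\leq18\min\{m,\ m^2/n^2\}. \]
\end{prop}

\begin{proof}
Let $v'$ be counted by $e(v)$, and put $\varepsilon=A'-A$ and $r=B'-B$. By
\ref{nec} we have $\varepsilon\in\{0,1\}$ and $r\geq0$. Also $r\leq n+1$, because
$B'\leq A'$. Since $0\leq a'\leq m+1$, this settles the case $n=0$.

Let $n\geq1$. The symmetry $y\leftrightarrow z$ exchanges $a$ and $b$, so we may
assume $b\geq a$. Put $k=\lfloor(b-a+n)/2n\rfloor$. Then $2k\leq m/n$ and
\[ \varphi_v(k)=a+kn,\qquad\varphi_v(k+1)=b-kn. \]
Consider the integers
\[ p=(a'+kn')-(a+kn),\qquad q=(b'-kn')-(b-kn). \]
Applying \ref{nec} with $j=k$ and $j=k+1$, we get $p\geq-k$ and $q\geq-k$. On the
other hand $\varepsilon+r+p+q=1$. Hence $r\leq2k+1$ and $-k\leq p\leq k+1$. The
triple $(\varepsilon,r,p)$ determines $v'$. Therefore
\[ e(v)\leq2\bigl(\min(2k,n)+2\bigr)(2k+2)\leq18\min(m/n,\,n)\cdot m/n.\qedhere \]
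\end{proof}

To describe the edges which do exist, we need a sequence of polynomials.

\begin{dfn}\label{F}
For $k\geq0$ let $F_k\in\Z[X,Y,Z]$ be the upper left entry of the matrix
\[ \begin{pmatrix}X+Z&XY\\1&Y\end{pmatrix}^{k}. \]
Thus $F_0=1$, $F_1=X+Z$ and $F_2=(X+Z)^2+XY$.
\end{dfn}

\begin{rem}\label{count}
The polynomial $F_k$ is homogeneous of degree $k$ and has nonnegative
coefficients. The expansion of the matrix power contains the terms $(X+Z)^k$ and
$XY^p(X+Z)^{k-1-p}$ for $1\leq p\leq k-1$. So all $k(k+1)/2$ monomials of degree
$k$ which are divisible by $X$ occur in $F_k$. Up to a monomial change of
variables, the $F_k$ are the polynomials which appear in the Laurent expansions
of cluster variables of the Kronecker quiver \cite{CZ}. We shall not use this
fact.
\end{rem}

\begin{theo}\label{key}
Let $v=(A,B,a,b)$ be a type and $k\geq1$ an integer such that
\[ n-|a-b-2kn|\geq2k,\qquad b\geq2k. \]
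If the monomial $X^rY^pZ^q$ occurs in $ZF_{k-1}F_k$, then
\[ v'=\bigl(A+1,\ B+r,\ a+p-kr,\ b+q+k(r-2)\bigr) \]
is a type with $n'\geq1$ and $|v'|=|v|+1$, and $C_{v'}\subset C_v$.
\end{theo}

The proof is given in the Appendix. Different monomials give different types
$v'$, so by \ref{count} we have $e(v)\geq k(k+1)/2$ in this situation.

\begin{proof}[Proof of Theorem \ref{A}]
There are at most $(m+1)^2$ types of level $m$ with a given value of $n$. By
\ref{upper},
\[ e(m)\leq(m+1)^2\Bigl(4(m+2)+18\sum_{n\leq\sqrt m}m+
18\sum_{n>\sqrt m}\frac{m^2}{n^2}\Bigr)=O(m^{7/2}). \]

For the lower bound let $m$ be large, and choose integers $n,k,d$ with
\[ \sqrt m\leq n\leq2\sqrt m,\qquad \frac{m}{8n}\leq k\leq\frac{m}{4n},\qquad
|d|\leq\frac n2,\qquad d\equiv m-n\pmod2. \]
The number of choices is at least a positive constant times $m^{3/2}$. For each
of them there are at least $m/5$ pairs of integers $B\geq0$, $b\geq2k$ with
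$2B+2b=m-n-2kn-d$. The resulting types
\[ v=(B+n,\ B,\ b+2kn+d,\ b) \]
are distinct and have level $m$. They satisfy the hypothesis of \ref{key},
because $n-|d|\geq n/2\geq m/(2n)\geq2k$. Since $k\geq\sqrt m/16$, each has
$e(v)\geq m/512$. This gives $e(m)\geq c_1m^{7/2}$.

A quasi-polynomial cannot have this order of growth, so $\Gamma(V)$ is not
periodic by \ref{woods}. By the P\'olya--Carlson theorem \cite{Ca}, a power series
with integer coefficients and radius of convergence $1$ either has the unit
circle as a natural boundary or equals $P(T)/(1-T^\alpha)^\beta$ for a polynomial
$P$ and positive integers $\alpha,\beta$. In the second case its coefficients are
eventually quasi-polynomial, which we have excluded.
\end{proof}

\section{Adjacency of maximal divisorial sets}

For one family of edges we can give a necessary and sufficient condition. Its
proof does not use the Appendix.

\begin{theo}\label{B}
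Let $v=(A,B,a,b)$ be a type with $n\geq2$. For $-a\leq j<b$ put
\[ v_j=(A+1,\ B+1,\ a+j,\ b-j-1). \]
Then for $0\leq i<b$ we have
\[ C_{v_i}\subset C_v\quad\Longleftrightarrow\quad(2i+1)\,n<b-a. \]
\end{theo}

\begin{proof}
Suppose that $C_{v_i}\subset C_v$. By \ref{nec},
\[ \varphi_v(i+1)\leq\varphi_{v_i}(i+1)+i\leq b-in-1. \]
As $\varphi_v(i+1)=\min\{a+(i+1)n,\ b-in\}$, this forces $a+(i+1)n<b-in$.

Conversely, suppose that $(2i+1)n<b-a$. Put $m=|v|$ and fix a large $N$. Let $H$
be the affine space of pairs $(w,x)$ of polynomials of degree $<N$ with
$\ord w\geq A$ and $\ord x\geq B$. Let $H'\subset H$ be the locus where
$\ord w=A+1$ and $\ord x=B+1$; it is irreducible of codimension $2$. Let $Q$ be
the projective variety of submodules of $\cO^2$ of colength $a+b$. On the open
part of $H$ where the orders are exactly $A$ and $B$, we have the morphism
$(w,x)\mapsto\Lambda_{a,b}(w,x)\in Q$. Let $\cG\subset H\times Q$ be the closure
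of its graph.

The projection $\cG\to H$ is proper and birational. By Zariski's main theorem its
fibres $\cG_\beta$ are nonempty and connected. Since $C_v$ is closed, we have
$\{\beta\}\times\Lambda\subset C_v$ for every $(\beta,\Lambda)\in\cG$. For
$\beta\in H'$ put $L_j=\Lambda_{a+j,b-j-1}(\beta)$, and let $P_j\subset Q$ be the
projective line of submodules of colength one in $L_j$. Finally, let $I$ be the
set of all $j$ with $C_{v_j}\subset C_v$.

\smallskip
{\em Step 1. For general $\beta\in H'$, the fibre $\cG_\beta$ is either a point or
is contained in $\bigcup_{j\in I}P_j$.}

The preimage of $H'$ in $\cG$ has dimension at most $\dim H'+1$. So for general
$\beta$, each positive-dimensional component of $\cG_\beta$ lies in an irreducible
component $D$ of this preimage which maps onto $H'$ and has dimension
$\dim H'+1$. Let $R$ be the union of the sets $\{\beta\}\times\Lambda$ for
$(\beta,\Lambda)\in D$, taken modulo $t^N$. It is irreducible. Each fibre of $R$
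over $H'$ contains infinitely many linear subspaces of codimension $a+b$, and so
has codimension at most $a+b-1$. Hence $R$ has codimension at most
\[ (A+B+2)+(a+b-1)=m+1. \]
By (\ref{closed}), $R\subset C_v\cap\{\ord w\geq A+1\}\subset\cK_{m+1}$. By
\ref{vertices}, the closure of $R$ is a component of $\cK_{m+1}$. The orders of
$w$ and $x$ show that it is $C_{v_j}$ for some $j$, and then $j\in I$. The fibre
of $C_{v_j}$ over $\beta$ is $L_j$, so $D_\beta\subset P_j$. Since $\cG_\beta$ is
connected, it has no isolated points unless it is a point. The claim follows.

\smallskip
{\em Step 2. For every $\beta=(w,x)\in H'$, the fibre $\cG_\beta$ contains
$\Lambda_{a,b}(\beta)$, and it contains a module $\Lambda'$ on which
$\ord\eta\geq a+i+1$.}

Multiply both $w$ and $x$ by $(t-s)/t$. This does not change $\theta$, and for
$s\neq0$ the orders become $A$ and $B$. Letting $s\to0$, we get
$\Lambda_{a,b}(\beta)\in\cG_\beta$.

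Next put $\beta_s=\bigl((t-s)w/t,\ x\bigr)$ and choose any
$\Lambda_s\in\cG_{\beta_s}$. For $s\neq0$ the orders of $\beta_s$ are $A$ and
$B+1$, so the corresponding series $\mu$ has order $n-1\geq1$. By (\ref{closed})
we have $\ord y_j\geq\varphi_v(j)$ on $\Lambda_s$. For $k=i+1$ our assumption gives
\[ \varphi_v(k)=a+kn,\qquad\varphi_v(k+1)\geq a+(k-1)n+1. \]
So $\mu^k\eta=y_k-\mu y_{k+1}$ has order at least $a+kn$. In other words,
$\ord\eta\geq a+k$ on $\Lambda_s$. The coefficients of $\mu$ are polynomials in
$s$. Hence any limit point $\Lambda'\in Q$ of the $\Lambda_s$ as $s\to0$ has the
required property.

\smallskip
{\em Step 3.} Take $\beta$ general. The two modules of Step 2 are distinct, so
$\cG_\beta\subset\bigcup_{j\in I}P_j$. If $\Lambda_{a,b}\in P_j$, then $j\leq0$.
If $\Lambda'\in P_j$, then $tL_j\subset\Lambda'$, and so $j\geq i$. Moreover
$P_j\cap P_{j'}=\emptyset$ for $|j-j'|\geq2$, since $L_j\cap L_{j'}$ has colength
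$|j-j'|$ in $L_j$. If $i$ were not in $I$, the disjoint closed sets
$\bigcup_{j<i}P_j$ and $\bigcup_{j>i}P_j$ would disconnect $\cG_\beta$. Therefore
$i\in I$.
\end{proof}

We now restate this in terms of valuations. Blow up the planes $\{w=x=0\}$ and
$\{y=z=0\}$ in $\C^4$. The result is a log resolution of $f$. Indeed, it is a rank
two vector bundle over $\mathbb P^1\times\mathbb P^1$, and the strict transform of
$V$ is the preimage of two smooth curves meeting transversally. At one of its
points the functions
\[ \theta=w/x,\qquad x,\qquad \xi=G/(xy^2),\qquad y \]
are local coordinates, and $f=\theta x^2\xi y^2$. For $\nu=(n,B,h,a)\in\N^4$ with
$n\geq1$, let $C(\nu)$ be the maximal divisorial set of the monomial valuation
with weights $\nu$ in these coordinates. It is the closure of the image of the
arcs along which $\theta,x,\xi,y$ have the orders $\nu$ (see \cite{ELM,I2}). By
(\ref{diag}),
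\[ C(n,B,h,a)=C_{(B+n,\,B,\,a,\,a+h)}. \]

\begin{coro}\label{nonlinear}
The set $\mathcal R=\{(\nu,\nu'):C(\nu')\subset C(\nu)\}\subset\N^8$ is not
semilinear. Multiplication is first order definable in the structure
$(\N,+,\mathcal R)$, whose theory is therefore undecidable.
\end{coro}

\begin{proof}
Let $n\geq2$ and $i\geq0$. By \ref{B}, the least integer $h\geq2i+1$ for which
\[ C(n,\,1,\,h-2i-1,\,i)\subset C(n,0,h,0) \]
is $(2i+1)n+1$. This defines the product $ni$, and hence the set of squares.
Semilinear sets are closed under Boolean operations and projections, whereas the
set of squares is not semilinear.
\end{proof}

\section{Further examples and open questions}

\begin{exam}
Here is the smallest case of \ref{B}. Write $[x]_j$ for the coefficient of $t^j$
in $x$. The component $C_{(2,0,0,3)}$ is defined by
\[ \ord w\geq2,\qquad\ord z\geq2,\qquad[x]_0[z]_2=[w]_2[y]_0. \]
Its section by $[w]_2=0$ is the union of $C_{(3,0,0,3)}$ and $C_{(3,1,0,2)}$. The
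second of these is $C_{v_0}$.
\end{exam}

\begin{exam}
The graph is often formed using only the jets centred on the singular locus.
Theorem \ref{A} holds for this version too. The singular locus of $V$ is the union
of the four planes
\[ \{y=z=0\},\qquad\{w=x=0\},\qquad\{w=y=0\},\qquad\{w=z=0\}. \]
An arc centred on one of them has $\ord f\geq2$. So for $m\geq2$ the arcs of
$\cK_m$ centred on a given plane are cut out by $2+(m-2)$ equations. Every
component of this set has codimension at most $m$ and is thus one of the $C_v$.
The new graph is therefore obtained from $\Gamma(V)$ by deleting the two types
$(m,0,0,0)$ and $(0,0,0,m)$ at each level $m\geq2$. By \ref{upper}, this changes
$e(m)$ by $O(m)$.
\end{exam}

\begin{exam}
The varieties $V$ and $V\times\C^d$ have the same graph. So there are
hypersurfaces with non-periodic graphs in every dimension $\geq3$.
\end{exam}

All these examples are reducible and have non-isolated singularities. Our
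arguments leave the following questions open.

\begin{ques}
Is $\Gamma(V)$ periodic for every surface? Is it periodic for every variety with
isolated singularities?
\end{ques}

\begin{ques}
Which real numbers occur as $\limsup_{m\to\infty}\log e(m)/\log m$? Must this
exponent be rational?
\end{ques}

\section{Appendix: collision of contact points}

We identify a type $v$ with the cycle $[C_v]$. Fix a bound $\ell$ for the levels
of all types and products to be considered. Put $M=\ell+1$, take any $N\geq2M$,
and let $E$ be the space of quadruples of polynomials of degree $<N$.

\begin{dfn}
For types $v$ and $u$, let $\cV(v,u)\subset\C\times E$ be the closure of
\[ \{(s,\gamma):\ s\neq0,\ \ \gamma(t)\in C_v,\ \ \gamma(t+s)\in C_u\}, \]
with its reduced structure. The {\bf product} $v*u$ is the cycle on $E$ given by
the divisor of the function $s$ on $\cV(v,u)$. We extend it bilinearly.
\end{dfn}

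By the Chinese remainder theorem, the part of $\cV(v,u)$ over $s\neq0$ is the
product of $\C^*$, an affine space, and the truncations of $C_v$ and $C_u$ modulo
$t^M$. So $\cV(v,u)$ is irreducible of codimension $|v|+|u|$. Divisibility by a
monic polynomial is a closed condition, hence $t^{|v|}(t-s)^{|u|}$ divides
$f(\gamma)$ on all of $\cV(v,u)$. By \ref{vertices}, $v*u$ is a nonnegative
integral combination of types of level $|v|+|u|$.

\begin{rem}\label{add}
If $v$ and $u$ are monomial, then so is their entrywise sum, and $v*u$ is this
single type with multiplicity one. Indeed, by \ref{mono}, $\cV(v,u)$ is defined by
requiring each of $w,x,y,z$ to be divisible by a polynomial of the form
$t^i(t-s)^j$. It is a vector bundle over the $s$-line.
\end{rem}

\begin{dfn}
Let $\partial v$ be the divisor on $C_v$ of the coefficient of $t^{|v|-A}$ in
$G(\gamma)$.
\end{dfn}

By (\ref{closed}), the zero set of this coefficient on $C_v$ lies in
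$\cK_{|v|+1}$. So the coefficient is not identically zero, and $\partial v$ is a
combination of types of level $|v|+1$. All these types have first entry $A$, as
otherwise they would lie in $\cK_{|v|+2}$.

\begin{prop}\label{adj}
One has $(\partial v)*u=v*(\partial u)$.
\end{prop}

\begin{proof}
Let $i$ and $j$ be the generic orders of $G$ on $C_v$ and $C_u$. On
$\cV=\cV(v,u)$ we can write
\[ G(\gamma)=t^i(t-s)^j\,\widetilde G(t), \]
where $\widetilde G$ is a polynomial whose coefficients are regular functions on
$\cV$. The functions $\widetilde G(0)$ and $\widetilde G(s)$ have the same
restriction $\psi$ to $s=0$. The function $\psi$ does not vanish identically on
any component of $v*u$, since such a component would lie in $\cK_{|v|+|u|+1}$.
Thus the divisor of each of the two functions meets the divisor of $s$ properly.

Over $s\neq0$, the function $\widetilde G(0)$ is a unit times the coefficient
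which defines $\partial v$. By the product structure of $\cV$ over $s\neq0$, its
divisor is $\sum c_{v'}\cV(v',u)$, where $\partial v=\sum c_{v'}v'$. Intersecting
this with the divisor of $s$ gives $(\partial v)*u$. Two Cartier divisors which
meet properly give the same cycle in either order \cite[Theorem 2.4]{Fu}. Hence
$(\partial v)*u$ is the divisor of $\psi$ on $v*u$. The same argument applied to
$\widetilde G(s)$ identifies this divisor with $v*(\partial u)$.
\end{proof}

Let $W,X,Y,Z$ be the operators which raise the first, second, third and fourth
entry of a quadruple by one, and put $P=X+Y+Z$. From now on, sums of types are
sums of cycles.

\begin{prop}\label{boundary}
{\rm(i)} If $\delta(v)\geq1$, then $\partial v=Pv$.

{\rm(ii)} Let $u=(1,0,c,c+h)$ with $h\geq1$. Then
\[ \partial u=\begin{cases}
Yu+Zu&\mbox{if $h$ is odd,}\\
Yu+Zu+(1,\,1,\,c+h/2,\,c+h/2)&\mbox{if $h$ is even.}
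\end{cases} \]
\end{prop}

\begin{proof}
(i) On the linear space $C_v$ the terms $wy^2$ and $wz^2$ have order greater than
$B+a+b$. So the coefficient in question is $[x]_B[y]_a[z]_b$. Its three factors
cut out the monomial types $Xv$, $Yv$ and $Zv$.

(ii) We may work on the open set $[w]_1\neq0$, which meets every component of
$\partial u$. There $\tau\in t^{-1}\cO$. Put $l=\lfloor h/2\rfloor$ and
\[ \Lambda=\{(y,z)\in\C((t))^2:\ \ord y_l\geq c+l,\ \ \ord y_{l+1}\geq c+h-l\}. \]
This module is spanned by the columns of a matrix of determinant $t^{2c+h}$,
whose entries lie in $\cO$ and depend regularly on $(w,x)$. So the modules
$\Lambda$ form a subbundle of $\cO^2$ of codimension $2c+h$. Where $[x]_0\neq0$,
formulas (\ref{shift}) and \ref{mono} give $\Lambda=\Lambda_{c,c+h}$. Hence this
subbundle is the part of $C_u$ over $[w]_1\neq0$.

The coefficients $p=[y_l]_{c+l}$ and $q=[y_{l+1}]_{c+h-l}$ are independent linear
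forms on its fibres. By (\ref{inv}), the coefficient of $t^{2c+h}$ in $G$ equals
\[ p\,([x]_0\,q-[w]_1\,p)\quad\mbox{for odd $h$,}\qquad\qquad
[x]_0\,p\,q\quad\mbox{for even $h$.} \]
So $\partial u$ is reduced and has two or three components, respectively. Two of
them meet $[x]_0\neq0$, and by (\ref{diag}) they are $Yu$ and $Zu$. On the third
we have $\tau\in\cO$ and hence $\Lambda=t^{c+l}\cO^2$, so its type is
$(1,1,c+l,c+l)$.
\end{proof}

With $F_k$ as in \ref{F}, we define homogeneous polynomials $d_h$ of degree $h$:
\[ d_0=1,\qquad d_{2k+1}=ZF_k^2\quad(k\geq0),\qquad d_{2k}=ZF_{k-1}F_k\quad(k\geq1). \]

\begin{theo}\label{product}
If $c,h\geq0$ and $\delta(v)\geq h$, then
\[ v*(1,0,c,c+h)=W(YZ)^c\,d_h\,v. \]
\end{theo}

\begin{proof}
The matrix in \ref{F} has trace $P$ and determinant $YZ$. So for $k\geq1$,
\[ PF_k=F_{k+1}+YZF_{k-1},\qquad F_{k-1}F_{k+1}-F_k^2=XY(YZ)^{k-1}, \]
where the second identity follows from the first by induction. Together with
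$Pd_1=d_2+YZd_0$, they give for all $h\geq1$
\begin{equation}\label{rec}
Pd_h=d_{h+1}+YZ\,d_{h-1}+\epsilon_h,\qquad
\epsilon_h=\begin{cases}0&\mbox{if $h$ is odd,}\\
X(YZ)^{h/2}&\mbox{if $h$ is even.}\end{cases}
\end{equation}

We prove the theorem by induction on $h$, for all $v$ and $c$ at once. The cases
$h=0$ and $h=1$ follow from \ref{add}. Let $h\geq1$, let $\delta(v)\geq h+1$, and
put $u=(1,0,c,c+h)$. The types $Xv$, $Yv$, $Zv$ have depth at least $h$. By
\ref{boundary}(i) and induction,
\[ (\partial v)*u=W(YZ)^c\,Pd_h\,v. \]
Now expand $v*(\partial u)$ by \ref{boundary}(ii). The induction hypothesis, with
$c+1$ and $h-1$, applies to $Yu$. For even $h$ the third type is monomial, so
\ref{add} applies to it. We get
\[ v*(\partial u)=v*(Zu)+W(YZ)^c\,(YZ\,d_{h-1}+\epsilon_h)\,v. \]
By \ref{adj} and (\ref{rec}) it follows that $v*(Zu)=W(YZ)^cd_{h+1}v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
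Put
\[ \bar v=(A,\ B,\ a-kn,\ b+kn),\qquad u=(1,0,0,2k). \]
By hypothesis $\bar v$ is a type of depth at least $2k$. By \ref{product}, the
fibre of $\cV=\cV(\bar v,u)$ over $s=0$ contains $C_{\bar v'}$, where
\[ \bar v'=(A+1,\ B+r,\ a-kn+p,\ b+kn+q). \]
Here $r+p+q=2k\leq n$, so $n'=n+1-r\geq1$. The entries of $v'$ are nonnegative,
because $a\geq kn\geq kr$ and $b\geq2k$. Their sum is $|v|+1$.

We transport the family $\cV$ by the $k$-th power of (\ref{twist}). For
$j\in\{k,k+1\}$ we have $\varphi_{\bar v}(j)\geq0$ and $\varphi_u(j)=k$. Applying
(\ref{closed}) at $t=0$ and at $t=s$, we see that on $\cV$ the polynomial $w^ky_j$
is divisible by $t^{kA}(t-s)^{2k}$. Likewise $w=t^A(t-s)\widetilde w$ for a
polynomial $\widetilde w$. On the open subset $\cV^\circ$ where
$\widetilde w(0)\neq0$, the expression
\[ (t-s)^{-k}y_j=\frac{w^ky_j}{t^{kA}(t-s)^{2k}}\cdot\widetilde w^{-k} \]
is therefore a power series in $t$ whose coefficients are regular functions. We
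obtain a map
\[ \Phi:\cV^\circ\to\cO^4,\qquad
\Phi(s,\gamma)=\bigl(w,\ x,\ (t-s)^{-k}y_k,\ (t-s)^{-k}y_{k+1}\bigr), \]
all of whose truncations are morphisms. By (\ref{shift}), it multiplies $\eta$ by
$(t-s)^{-k}\mu^k$ and $\zeta$ by $(t-s)^{-k}\mu^{-k}$.

If $s\neq0$ and $\gamma\in S_{\bar v}$, then $t-s$ is a unit of $\cO$ and
$\ord\mu=n$, so $\Phi(s,\gamma)\in S_v$. Such points are dense in $\cV^\circ$.
Hence $\Phi(\cV^\circ)\subset C_v$.

For $s=0$ and $\gamma\in S_{\bar v'}$ we have $\widetilde w(0)\neq0$ and
$\ord\mu=n'$. The orders of $\eta$ and $\zeta$ now change by $kn'-k$ and
$-kn'-k$. Since
\[ (a-kn+p)+kn'-k=a+p-kr,\qquad(b+kn+q)-kn'-k=b+q+k(r-2), \]
the formula for $\Phi(0,\cdot)$ defines a bijection from $S_{\bar v'}$ onto
$S_{v'}$. It sends every polynomial arc of degree $<N$ into $C_v$. We are free to
take $N$ so large that the first $|v|$ coefficients of the image of any arc of
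$S_{\bar v'}$ depend only on its first $N$ coefficients. Membership in $C_v$
depends only on the first $|v|$ coefficients. Therefore $S_{v'}\subset C_v$, and
so $C_{v'}\subset C_v$.
\end{proof}

\end{document}
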